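\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Law}{\mathcal L}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title[Polynomial mixing for closed queueing networks]{Polynomial mixing for closed queueing networks with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed Jackson network with non-exponential service times converges in total variation in a time polynomial in the number of customers, the number of stations, and the time a lone customer needs to reach a fixed station. For a fixed network with $K$ customers the bound is $O(K^2)$, and this order is attained whenever there are two bottlenecks. We also obtain polynomial mixing for fork-join networks with blocking, and exponential ergodicity for all live and bounded stochastic free-choice nets. The service densities are assumed to have finite Fisher information for scale and bounded mean residual life, and they may have bounded support. The proof uses neither a formula for the invariant measure nor a regeneration time.
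\end{abstract}

\maketitle

\section{Introduction}

A closed generalized Jackson network is a system of $K$ customers circulating among $n$ stations. Station $i$ has $c_i\ge1$ servers and works in order of arrival. Its service times are independent with density $f_i$ and mean $\mu_i$. A customer leaving $i$ joins $j$ with probability $P_{ij}$, where $P$ is an irreducible stochastic matrix. Let $Z_t$ consist of the queue lengths at time $t$ together with the ages of the services in progress. This is a Markov process, and when it has an invariant probability measure $\Pi$ we set
$$d(t):=\sup_z\|\Law_z(Z_t)-\Pi\|_{TV},\qquad \tmix:=\inf\{t:d(t)\le1/4\}.$$
Here $\Law_z$ is the law started from $z$, and $\|\cdot\|_{TV}$ is the largest difference in the probability of an event.

For exponential service times $\Pi$ has product form \cite{GN}, and the queue lengths form a zero-range process. With single servers of unit rate and doubly stochastic $P$, the Poincar\'e constant has order $\lambda(P)(1+K/n)^{-2}$, where $\lambda(P)$ is that of $P$. This was proved in \cite{HS}, following \cite{Mor}. A polynomial-time sampler for the product form is given in \cite{KM}. All of these works start from the formula for $\Pi$.

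For other service laws there is in general no formula, and $\Pi$ is estimated by running the network. The basic question is how long it must be run. Convergence to equilibrium was proved under various hypotheses in \cite{Bor,Sig,Fos,KaM}; see also \cite{KW} for finite buffers and \cite{GHM} for free-choice nets. The usual route is regeneration, for instance at times when all customers stand in one queue. Such events are too rare to give a polynomial bound. In the unit rate example above, this one has stationary probability $n/\binom{n+K-1}{K}$. Wasserstein bounds polynomial in the dimension are known for the reflected Brownian motions that approximate open networks in heavy traffic \cite{BC,BB}. To our knowledge, no bound on $\tmix$ polynomial in $n$ and $K$ has been proved for closed networks with general service times.

The present work gives such a bound. We use two conditions on each service density $f$, in which $\sigma$ denotes a random variable with that density.
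\begin{itemize}
\item[(A)] $f$ is $C^1$ on $(0,\infty)$, and
$$J(f):=\int_{\{f>0\}}\Big(1+u\,\frac{|f'(u)|}{f(u)}\Big)^2f(u)\,du<\infty.$$
\item[(B)] $\E[\sigma-u\mid\sigma>u]\le R$ for all $u\ge0$ with $\mathbb P(\sigma>u)>0$.
\end{itemize}
We take one $R$ for all densities in the network, and we let $\kappa$ be the largest of the ratios $J(f)/\E[\sigma]$. Note that $J(f)\ge1$ and $\E[\sigma]\le R$, so $\kappa R\ge1$.

Condition (A) says that the Fisher information for a change of scale is finite. An exponential law has $J=5$. Both conditions hold for gamma laws and for compactly supported densities such as $2\sin^2(\pi u)1_{[1,2]}(u)$. They also hold for all phase-type laws: these are mixtures of Erlang laws of a common rate, with geometrically decaying weights, and $J$ is convex. Some regularity is necessary, since a network with constant service times does not converge at all.

\begin{thm}[Polynomial mixing]\label{main}
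Consider a closed generalized Jackson network satisfying (A) and (B). Fix a station $o$. Let $H$ be the maximum over $j$ of the expected total service that a customer joining $j$ receives before it first joins $o$, and let $M:=\min(K,\sum_ic_i)$. Then there is a unique invariant probability measure, and
$$d(t)\le2^{-\lfloor t/T\rfloor},\qquad T:=1200\,\kappa M K^2(R+H)^2.$$
\end{thm}

This is proved in Section \ref{s:app}. The routing matrix need not be reversible, and no assumption is made on the loads. For a suitable $o$, the quantity $H$ is at most $2n\lceil\log_22n\rceil$ times the mixing time of a lone customer (Remark \ref{lone}). Thus the network mixes in polynomial time whenever one customer does, provided $\kappa$ and $R$ are polynomially bounded.

We next turn to the sharpness of the bound. Let $\pi$ be a positive solution of $\pi P=\pi$. A \emph{bottleneck} is a station at which $\pi_i\mu_i/c_i$ is maximal.

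\begin{thm}[The order $K^2$ is attained]\label{lower}
Fix a network satisfying (A) and (B) with at least two bottlenecks. There exist $C,c>0$ such that $cK^2\le\tmix\le CK^2$ for all large $K$.
\end{thm}

The lower bound is proved in Section \ref{s:low}, independently of Theorem \ref{main}. The exponent of $H$ cannot be lowered either. For one customer on a directed cycle of unit exponential stations we have $H=n-1$, while the position is a Poisson process modulo $n$ and needs time of order $n^2$ to mix.

Our method allows synchronization as well as routing, so we now introduce a larger class of models. A \emph{network} has finitely many stations and finitely many \emph{buffers}, which hold tokens. Each buffer $p$ feeds exactly one station $i(p)$, and each station is fed by at least one buffer. As soon as all buffers feeding $i$ are nonempty, one token is removed from each of them and a service starts at $i$. The service draws a \emph{mode} $a$ from a finite set attached to $i$, with probability $\alpha(a)>0$, and then a duration $\sigma_a$ with density $f_a$. When it ends, a vector $r_a$ of tokens is added to the buffers. All draws are independent, and several services may be in progress at one station.

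A \emph{configuration} is a token vector together with the list of modes of the services in progress. We fix a finite set $\mathcal C$ of configurations that is closed under starting a service and under ending one. Let $M\ge1$ bound the number of services in progress in $\mathcal C$. As before, $Z_t$ is the configuration together with the ages of these services. We write $X_t$ for the configuration together with their remaining times.

Two subclasses are classical. In both, $\mathcal C$ consists of the configurations reachable from a given initial token vector.
\begin{itemize}
\item In a \emph{fork-join network}, or marked graph, each station has one mode. Each buffer has a single upstream station and receives one token from each of its services. The buffers are thus the edges of a directed graph. We assume that this graph is strongly connected and that every directed cycle initially holds a token. Finite waiting rooms are modelled by backward edges, and finite numbers of servers by loops.
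\item A \emph{free-choice net} is a Petri net in which two transitions that share an input place have no other input place. Its places are the buffers, its classes of transitions with equal inputs are the stations, and its transitions are the modes. It is \emph{bounded} if finitely many token vectors are reachable. It is \emph{live} if every transition can eventually be fired from each of them.
\end{itemize}

\begin{thm}[Networks with synchronization]\label{petri}
Assume (A) and (B).
\begin{enumerate}
\item A fork-join network with $n$ stations and $K$ initial tokens has a unique invariant probability measure. One can take $M\le nK$, and $d(t)\le2^{-\lfloor t/T\rfloor}$ with $T:=10800\,\kappa Mn^2K^2R^2$.
\item A connected, live and bounded free-choice net has a unique invariant probability measure, and $d(t)\le Ce^{-ct}$ for some $C,c>0$.
\end{enumerate}
\end{thm}

This is also proved in Section \ref{s:app}. In \cite{GHM} a stationary regime is obtained by regeneration, for a subclass of free-choice nets. The second statement requires no regeneration point.

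Theorems \ref{main} and \ref{petri} follow from one general estimate. To \emph{close} a station is to forbid new services from starting there. We call a network \emph{drainable} if there are a station $o$ and a token vector $q^\circ$ with the following property: from every initial state, the network with $o$ closed almost surely comes to rest after finitely many services, with token vector $q^\circ$. Let $\Delta$ be the time at which it comes to rest. Let $x^\circ$ be the initial state with token vector $q^\circ$ and no service in progress.

\begin{thm}[Mixing is at most quadratic in the draining time]\label{gen}
Consider a drainable network satisfying (A).
\begin{enumerate}
\item Let $\kappa_\tau:=\max_aJ(f_a)/\E[\sigma_a\wedge\tau]$. For every state $x$ and every $\tau>0$,
$$\|\Law_x(X_\tau)-\Law_{x^\circ}(X_\tau)\|_{TV}\le3\,\E_x[\Delta]\sqrt{M\kappa_\tau/\tau}.$$
\item Suppose also that (B) holds, and that $\mathcal D\ge R$ satisfies $\E_z[\Delta]\le\mathcal D$ for all initial states $z$ of $Z$. Then $Z$ has a unique invariant probability measure, and $d(t)\le2^{-\lfloor t/T\rfloor}$ with $T:=1200\,\kappa M\mathcal D^2$.
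\end{enumerate}
\end{thm}

The first statement does not use (B), so it also covers lognormal and Lomax service times. We do not know whether the theorem extends to densities with a jump at a positive point, such as uniform ones. We also do not expect our dependence on $n$ to be optimal.

We briefly describe the proof, which has two parts. First we match the routing decisions. Two copies of the network are never required to visit $q^\circ$. Instead we set aside the random instructions that \emph{would} bring the network to $q^\circ$ if $o$ were closed, and give the remaining instructions to a copy started from $x^\circ$. The two copies then perform the same services, with a delay of at most $\Delta$. This rests on the abelian and monotone structure of such systems \cite{DF,BF,GY,BL}. Closing a station is the device of \cite{GHM}.

Second we remove the delay. We use a clock that runs to infinity as real time approaches $\tau$. A bounded delay on this clock has no effect at all on the state at time $\tau$. The price is that each service time is rescaled by a factor $1+O(\Delta/\tau)$. There are $O(\tau)$ services and their contributions are orthogonal, so the total cost is $O(\Delta/\sqrt\tau)$. Trading a change of initial state for a change of the noise is the principle behind the Bismut--Elworthy--Li formula \cite{EL} and the strong Feller argument of \cite{HM}. In our setting the order of events changes with the delay, and the clock is what makes the trade exact.

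\medskip
\noindent\textbf{Outline:} Section \ref{s:stack} contains the pathwise comparison. Section \ref{s:clock} proves Theorem \ref{gen}. Section \ref{s:app} deduces Theorems \ref{main} and \ref{petri}, and Section \ref{s:low} proves Theorem \ref{lower}.

\section{Properties of the stack construction and comparison with the drained network}\label{s:stack}

We begin by counting services. Let $N_a(t)$ be the number of services of mode $a$ that start in $[0,t]$. For each of them, consider the initial part of its service interval of length $\sigma\wedge t$, where $\sigma$ is its duration. These intervals lie in $[0,2t]$, and at most $M$ of them overlap, so their total length is at most $2tM$. Given its mode, a duration is independent of what happened before the service started. Hence
\begin{equation}\label{count}
\sum_a\E[\sigma_a\wedge t]\;\E[N_a(t)]\le2tM.
\end{equation}
Applying the argument to the first $L$ services and letting $L\to\infty$ shows in particular that finitely many services start in any bounded interval.

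Fix an initial state $x$ with token vector $q$. The services in progress at time $0$ are called \emph{old}, and their durations are their remaining times. The $k$-th service to start at station $i$ is labelled $(i,k)$. We draw the modes and durations of all these services in advance, which gives an i.i.d.\ \emph{stack} at each station. Write $r_e$ and $d_e$ for the output and the duration of a service $e$. A set $C$ of services \emph{enables} $(i,k)$ if
\begin{equation}\label{enable}
q(p)+\sum_{e\in C}r_e(p)\ge k\qquad\text{for every buffer $p$ with $i(p)=i$.}
\end{equation}
Every set enables the old services. A service $e$ starts at the first time $S_e\in[0,\infty]$ at which it is enabled by the set of services that have ended. This rule makes sense for arbitrary durations in $(0,\infty]$. We only use it in situations where finitely many services start in each bounded interval.

\begin{defn}
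A \emph{schedule} is a finite sequence of distinct services $e_1,\dots,e_m$ with times $s_1,\dots,s_m\in[0,\infty)$, such that each $e_l$ is enabled by $\{e_j:j<l,\ s_j+d_{e_j}\le s_l\}$.
\end{defn}

\begin{lem}[Least action]\label{least}
$S_e$ is the smallest time that any schedule assigns to $e$, and $S_e=\infty$ if no schedule contains $e$.
\end{lem}

\begin{proof}
The services that have started by a given time, listed in order of starting, form a schedule because durations are positive. Conversely, take any schedule and suppose that $S_{e_j}\le s_j$ for all $j<l$. Then the services enabling $e_l$ in the schedule have ended by time $s_l$. A superset of an enabling set is enabling, so $S_{e_l}\le s_l$.
\end{proof}

The proof uses only the monotonicity of enabling, so the lemma also holds when a station is closed.

Now assume that the network is drainable, and run it on the stacks with $o$ closed. This run uses the old services and the first $m_i$ entries of each stack, with $m_o=0$. We call all of these services \emph{early}. The others are \emph{late}, and we relabel $(i,m_i+k)$ as $[i,k]$. Let $\mathcal G$ be generated by $(m_i)$ and by the modes and durations of the early services. Then $\Delta$ is $\mathcal G$-measurable.

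The event that $(m_i)$ takes a given value depends only on the corresponding initial segments of the stacks. Therefore, given $\mathcal G$, the late services form i.i.d.\ stacks with the original law.

For $\theta\in(0,1]$, the \emph{$\theta$-network} starts from $x$, has all stations open, and uses the stacks with every early duration multiplied by $\theta$. Thus the $1$-network is the original one. The \emph{$0$-network} starts from $x^\circ$ and uses the late services as its stacks. We write $S_e^\theta$ for the starting times.

\begin{lem}[Comparison]\label{comp}
Give the late services arbitrary modes and arbitrary durations in $(0,\infty]$. Then for $0<\theta\le\theta'\le1$:
\begin{enumerate}
\item in the $\theta$-network every early service ends by time $\theta\Delta$;
\item $S_e^0\le S_e^\theta\le S_e^0+\theta\Delta$ for every late service $e$;
\item $S_e^\theta\le S_e^{\theta'}\le(\theta'/\theta)S_e^\theta$ for every service $e$.
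\end{enumerate}
\end{lem}

\begin{proof}
The run with $o$ closed, with all times multiplied by $\theta$, is a schedule for the $\theta$-network. This gives (1) by Lemma \ref{least}.

That run ends with token vector $q^\circ$, so for each buffer $p$,
\begin{equation}\label{balance}
q(p)+\sum_{e\text{ early}}r_e(p)-m_{i(p)}=q^\circ(p).
\end{equation}
Let $C$ be a set of late services. By \eqref{enable} and \eqref{balance}, $C$ enables $[i,k]$ in the $0$-network if and only if $C$ together with all early services enables it in the $\theta$-network. Hence deleting the early services from a $\theta$-schedule leaves a $0$-schedule. In the other direction, the schedule used for (1), followed by any $0$-schedule delayed by $\theta\Delta$, is a $\theta$-schedule. This proves (2).

Finally, a $\theta'$-schedule is also a $\theta$-schedule, and multiplying the times of a $\theta$-schedule by $\theta'/\theta$ gives a $\theta'$-schedule. This proves (3).
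\end{proof}

\section{A change of clock and proof of Theorem \ref{gen}}\label{s:clock}

Fix $\tau>0$ and define
$$\xi(t):=\begin{cases}1,&0\le t\le\tau/2,\\1-(2t/\tau-1)^2,&\tau/2\le t\le\tau,\\0,&t\ge\tau,\end{cases}\qquad\qquad\varphi(t):=\int_0^t\frac{du}{\xi(u)}\quad(t<\tau).$$
The function $\xi$ is $C^1$ away from $\tau$ and has Lipschitz constant $4/\tau$. The map $\varphi$ is an increasing bijection from $[0,\tau)$ to $[0,\infty)$ and is the identity on $[0,\tau/2]$. Its inverse $\psi$ satisfies $\psi'=\xi\circ\psi$.

Consider a service that starts at time $s<\tau$ and ends at time $t\ne\tau$. We define its \emph{mark} by
$$w:=\begin{cases}\varphi(t)-\varphi(s),&t<\tau,\\ \tau-t,&t>\tau.\end{cases}$$
A positive mark is the duration on the $\varphi$-clock. A negative mark says that the service is in progress at time $\tau$, with remaining time $|w|$. Let $g_{a,y}$ be the density of the mark of a service of mode $a$ that starts at $s=\psi(y)$.

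\begin{lem}[The score of one service]\label{score}
For each $w\ne0$ the function $y\mapsto g_{a,y}(w)$ is $C^1$. We have $\partial_yg_{a,y}=g_{a,y}\,\zeta_{a,y}$ for a function $\zeta_{a,y}$ satisfying
$$\int\zeta_{a,y}\,g_{a,y}\,dw=0,\qquad\int\zeta_{a,y}^2\,g_{a,y}\,dw\le\frac{16J(f_a)}{\tau^2}.$$
\end{lem}

\begin{proof}
Write $f=f_a$, and let $\ell=f'/f$ where $f>0$ and $\ell=0$ elsewhere. Since $f'$ vanishes wherever $f$ does, we have $f'=\ell f$.

For $w>0$ the ending time is $t=\psi(y+w)$, and $g_{a,y}(w)=f(t-s)\xi(t)$. For $w<0$ it is $t=\tau-w$, and $g_{a,y}(w)=f(t-s)$. In both cases $\partial_ys=\xi(s)$ and $\partial_yt=\xi(t)$, so the derivative formula holds with
$$\zeta_{a,y}=\big(\xi(t)-\xi(s)\big)\,\ell(t-s)+\xi'(t).$$
In terms of the duration $u=t-s$ this gives $|\zeta_{a,y}|\le(4/\tau)(1+u|\ell(u)|)$, which proves the second bound.

The mean of $\zeta_{a,y}$ is $\int_0^\infty\eta'(u)\,du$, where $\eta(u):=(\xi(s+u)-\xi(s))f(u)$. The function $\eta$ is locally Lipschitz, and $\eta'$ is integrable by (A). Hence $\eta$ has limits at $0$ and at $\infty$. Both limits vanish, because $|\eta(u)|/u\le4f(u)/\tau$ is integrable.
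\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(1)]
We condition on $\mathcal G$ throughout. The law of the $0$-network does not depend on $\mathcal G$, so it suffices to prove that
\begin{equation}\label{goal}
\|\Law_x(X_\tau\mid\mathcal G)-\Law_{x^\circ}(X_\tau)\|_{TV}\le3\Delta\sqrt{M\kappa_\tau/\tau}.
\end{equation}
Since $\kappa_\tau\ge1/\tau$, this is trivial if $\Delta>\tau/2$. We therefore assume $\Delta\le\tau/2$, and proceed in four steps.

\medskip
\noindent\textit{Step 1.} We put all the $\theta$-networks on one sample space. A \emph{record} $\omega$ is a finite set $\Gamma$ of late services, with a mode $a_e$ and a mark $w_e\ne0$ for each $e\in\Gamma$. Given a record, assign duration $w_e$ to each $e\in\Gamma$ with $w_e>0$, and duration $\infty$ to all other late services. For $\theta\in[0,1]$ let $y_e^\theta(\omega)$ be the starting times of the $\theta$-network with these durations.

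By Lemma \ref{comp}(2), the set of late services with $y_e^\theta(\omega)<\infty$ does not depend on $\theta$. Let $\Omega$ be the set of records for which this set equals $\Gamma$. We equip $\Omega$ with counting measure in $(\Gamma,(a_e))$ and Lebesgue measure in $(w_e)$.

The actual $\theta$-network, with its random late durations, almost surely produces a record. It consists of the late services that start before $\tau$, with their modes and marks. The rule for starting services is unaffected by an increasing change of time. Moreover the early services end by time $\tau/2$, by Lemma \ref{comp}(1), so their durations are the same on both clocks. It follows that this record $\omega$ lies in $\Omega$, and that $\varphi(S_e^\theta)=y_e^\theta(\omega)$ for $e\in\Gamma$.

By \eqref{balance}, the number of tokens in buffer $p$ at time $\tau$ is
$$q^\circ(p)+\sum_{e\in\Gamma:\,w_e>0}r_{a_e}(p)-\#\{e\in\Gamma:e\text{ is at station }i(p)\}.$$
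The services in progress are those with $w_e<0$, and they have remaining times $|w_e|$. Thus $X_\tau$ is a function of the record, \emph{and this function does not depend on $\theta$}.

\medskip
\noindent\textit{Step 2.} We compute the law of the record. Reveal the modes and marks of the late services in order of starting, breaking ties by a fixed rule. Let $\mathcal F_l$ be generated by the first $l$ of them.

A service is enabled by services that started strictly before it. Hence, by running the network on the $\varphi$-clock, we can decide from $\mathcal F_l$ whether another late service starts before $\tau$. If one does, we can also compute its label $e$ and its starting time $y_e^\theta$ on that clock. Its stack entry has not yet been examined, so given $\mathcal F_l$ its mode and mark have density $\alpha(a)g_{a,y_e^\theta}(w)$. Multiplying these conditional densities shows that the record has density
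$$p_\theta(\omega)=\prod_{e\in\Gamma}\alpha(a_e)\,g_{a_e,\,y_e^\theta(\omega)}(w_e),\qquad\omega\in\Omega.$$
By Step 1, the left side of \eqref{goal} is at most $\frac12\int_\Omega|p_1-p_0|$.

\medskip
\noindent\textit{Step 3.} We differentiate in $\theta$. Fix $\omega\in\Omega$, $e\in\Gamma$ and $\theta\in(0,1]$. If $y_e^\theta>0$, then some service ends exactly at time $y_e^\theta$. Choose one by a fixed rule, and repeat with that service in place of $e$. This gives a chain of distinct services whose service intervals tile $[0,y_e^\theta]$. Let $v_e^\theta$ be the sum of the unscaled durations of the early services in the chain. Then
$$y_e^\theta=\theta v_e^\theta+\sum_{e'\text{ late, in the chain}}w_{e'}.$$
The early services of the chain occupy disjoint subintervals of $[0,\theta\Delta]$, so $0\le v_e^\theta\le\Delta$. Note also that $v_e^\theta$ is determined by the services that start strictly before $e$ in the $\theta$-network.

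The function $\theta\mapsto y_e^\theta$ is continuous on $[0,1]$ by Lemma \ref{comp}(2) and (3). At each point it agrees with one of finitely many affine functions, since there are finitely many possible chains. It is therefore piecewise affine. Outside the finite set of $\theta$ where two distinct such functions cross, its derivative is $v_e^\theta$.

Consequently $\theta\mapsto p_\theta(\omega)$ is Lipschitz. By Lemma \ref{score}, for all but finitely many $\theta$,
$$\partial_\theta p_\theta=p_\theta W_\theta,\qquad W_\theta:=\sum_{e\in\Gamma}v_e^\theta\,\zeta_{a_e,y_e^\theta}(w_e).$$
Writing $\E^\theta$ for expectation under $p_\theta$, Tonelli's theorem gives
\begin{equation}\label{path}
\int_\Omega|p_1-p_0|\le\int_0^1\E^\theta|W_\theta|\,d\theta.
\end{equation}

\medskip
\noindent\textit{Step 4.} Fix $\theta\in(0,1]$ and list the terms of $W_\theta$ in the order of Step 2. In the $(l+1)$-st term, both $v_e^\theta$ and $y_e^\theta$ are $\mathcal F_l$-measurable. By Lemma \ref{score}, the terms are martingale differences. Orthogonality and Fatou's lemma give
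$$\E^\theta[W_\theta^2]\le\frac{16\Delta^2}{\tau^2}\,\E^\theta\Big[\sum_{e\in\Gamma}J(f_{a_e})\Big]\le\frac{16\Delta^2\kappa_\tau}{\tau^2}\sum_a\E[\sigma_a\wedge\tau]\;\E^\theta\big[\#\{e\in\Gamma:a_e=a\}\big].$$
The configurations of the $\theta$-network lie in $\mathcal C$, so the proof of \eqref{count} applies to its late services. It bounds the last sum by $2\tau M$. Hence $\E^\theta[W_\theta^2]\le32\Delta^2M\kappa_\tau/\tau$. Since $\frac12\sqrt{32}<3$, combining this with \eqref{path} proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(2)]
Given $Z_t$, the remaining times of the services in progress are independent, each with mean at most $R$. In particular, starting $Z$ from $z$ amounts to starting $X$ from a random state.

Let $t:=1152\,\kappa M\mathcal D^2$. Since $\kappa\mathcal D\ge\kappa R\ge1$, we have $t\ge2R$. For each mode, (B) and Markov's inequality give
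$$\E[\sigma_a\wedge t]\ge\E[\sigma_a]-R\,\mathbb P(\sigma_a>t)\ge\E[\sigma_a](1-R/t)\ge\tfrac12\E[\sigma_a].$$
Thus $\kappa_t\le2\kappa$. By part (1), for any $z,z'$,
$$\|\Law_z(X_t)-\Law_{z'}(X_t)\|_{TV}\le6\mathcal D\sqrt{2M\kappa/t}=1/4.$$

Couple the two networks so that their states $X_t$ agree with probability at least $3/4$, and on that event let them evolve together. The ages then agree as soon as the services in progress at time $t$ have ended. This takes longer than $4MR$ with probability at most $1/4$. Since $t+4MR\le T$, we obtain
$$\sup_{z,z'}\|\Law_z(Z_T)-\Law_{z'}(Z_T)\|_{TV}\le1/2.$$
The time-$T$ transition operator therefore contracts total variation distance between probability measures by a factor $1/2$. It has a unique fixed point $\Pi$. This fixed point is invariant at all times because the transition operators commute, and the bound on $d(t)$ follows by iteration.
\end{proof}

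\section{Draining times and proof of Theorems \ref{main} and \ref{petri}}\label{s:app}

In each case we check drainability and bound $\E_z[\Delta]$. Some service is in progress at every time before $\Delta$. Hence $\Delta$ is at most the total duration of the early services.

\begin{proof}[Proof of Theorem \ref{main}]
Give station $i$ two buffers, one for its waiting customers and one for its idle servers. Its modes are the pairs $(i,j)$ with $P_{ij}>0$. Mode $(i,j)$ has probability $P_{ij}$ and density $f_i$. It returns a server to $i$ and sends a customer to $j$. Let $\mathcal C$ consist of the configurations with $K$ customers in total and $c_i$ servers at each station $i$. At most $M$ services are then in progress.

When $o$ is closed, each customer follows the routing chain until it joins $o$, and stays there. So the network is drainable, and $q^\circ$ has all customers waiting at $o$ and all servers idle. Each customer needs on average at most $R$ to finish its current service, and at most $H$ afterwards. Thus Theorem \ref{gen}(2) applies with $\mathcal D=K(R+H)$.

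The process of Theorem \ref{main} is obtained by forgetting the destinations of the customers in service. Each of its initial states corresponds to a mixture of initial states of the larger process. The convergence bound therefore passes to it, and this also gives existence and uniqueness of its invariant measure.
\end{proof}

\begin{rk}\label{lone}
\normalfont
Let $t_1$ be the mixing time when $K=1$. The invariant measure of the lone customer gives mass at least $1/n$ to some station $o$. By submultiplicativity, the distance to equilibrium at time $\lceil\log_22n\rceil t_1$ is at most $1/(2n)$. From any initial state, the customer is then at $o$ with probability at least $1/(2n)$. Repeating this trial gives $H\le2n\lceil\log_22n\rceil t_1$.
\end{rk}

\begin{proof}[Proof of Theorem \ref{petri}(1)]
For a configuration, let $\bar q$ be the token vector obtained by adding the outputs of the services in progress. Ending a service does not change $\bar q$. Starting one at $i$ removes a token from each edge into $i$ and adds a token to each edge out of $i$. Hence the sum of $\bar q$ along any closed directed walk is conserved.

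Every edge lies on a simple cycle, so $\bar q\le K$ on every edge. Thus at most $K$ services are in progress at each station, $\mathcal C$ is finite, and we may take $M\le nK$.

Close any station $o$. If $p$ is an edge from $j$ to $i$, the numbers of new services at these stations satisfy $m_i\le\bar q(p)+m_j$, where $\bar q$ is taken at time $0$. Therefore $m_i$ is at most the sum of $\bar q$ along a simple path from $o$ to $i$. Adjoining a simple path back to $o$ gives a closed walk, whose conserved sum is at most $2K$. So $m_i\le2K$, the network comes to rest, and
$$\E_z[\Delta]\le MR+2nKR\le3nKR.$$

It remains to see that the token vector at rest is unique. Let $q,q'$ be two such vectors. Both are reachable from the initial one, so there is a function $u$ on the stations with $q'(p)-q(p)=u(j)-u(i)$ for every edge $p$ from $j$ to $i$. In $q$, each station other than $o$ has an empty incoming edge. Following empty edges backwards cannot close a cycle, because each cycle holds a token. So for every $i$ there is a path from $o$ to $i$ on which $q$ vanishes. Summing $q'-q$ along this path gives $u(o)\ge u(i)$. Exchanging $q$ and $q'$ gives the reverse inequality, and hence $q=q'$. Now apply Theorem \ref{gen}(2) with $\mathcal D=3nKR$.
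\end{proof}

\begin{proof}[Proof of Theorem \ref{petri}(2)]
We use two facts about a connected, live and bounded free-choice net. First, it is strongly connected \cite[Theorem 2.1]{GHM}, so it is a network in our sense. Second, by \cite[Corollary 3.1]{GHM}, for each station $o$ there is a unique reachable token vector $q^\circ$ in which the enabled transitions are exactly those of $o$. Moreover $q^\circ$ can be reached from every reachable token vector without firing a transition of $o$.

Ending all services in progress in a configuration of $\mathcal C$ gives a reachable token vector. Every transition has an output, so boundedness implies that $\mathcal C$ is finite.

Fix $o$, and perform services one at a time as follows. First end the old services. Next choose a firing sequence that leads to $q^\circ$ and avoids $o$, and follow it while the modes read from the stacks agree with it. At the first disagreement, fire the transition that was read and begin a new attempt. There are finitely many reachable token vectors, so the attempts have bounded length and success probability bounded below. We thus reach $q^\circ$ after using $m_i$ entries of stack $i$, where $\E[\sum_im_i]$ is bounded uniformly in the initial state.

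These services, performed consecutively, form a schedule for the network with $o$ closed. By Lemma \ref{least} they all take place in that network. No other service does, since together they do not enable $(i,m_i+1)$ for any $i\ne o$. Hence the network comes to rest at $q^\circ$. The $m_i$ depend only on the modes, so $\E_z[\Delta]\le MR+R\,\E[\sum_im_i]$. Theorem \ref{gen}(2) now applies.
\end{proof}

\section{Bottlenecks and proof of Theorem \ref{lower}}\label{s:low}

The upper bound follows from Theorem \ref{main}, since $M\le\sum_ic_i$. For the lower bound we show that customers placed at a bottleneck disperse only diffusively. This is the behaviour suggested by the diffusion limit of \cite{CM}, and we give a direct proof by the usual last idle time argument. Constants in this section depend on the network, but not on $K$ or $t$.

Normalize $\pi$ so that $\pi_i\le c_i/\mu_i$, with equality exactly at the bottlenecks. Let $Q_i(s)$ be the number of customers at $i$, and let $D_i(s)$ be the number of services completed there by time $s$.

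\begin{lem}\label{stay}
Start with all customers at a bottleneck $b$ and all ages zero. Then $\E[K-Q_b(t)]\le C\sqrt t$ for all $t\ge1$.
\end{lem}

\begin{proof}
\textit{Step 1.} Let $\mathcal E\ge1$ be the smallest number such that for all $i$ and all $s\le t$,
\begin{align}
\Big|Q_i(s)-Q_i(0)-\sum_jP_{ji}D_j(s)+D_i(s)\Big|&\le\mathcal E,\label{e1}\\
\Big|D_i(s)-\frac1{\mu_i}\int_0^s\big(Q_i(u)\wedge c_i\big)\,du\Big|&\le\mathcal E.\label{e2}
\end{align}
We claim that $\E[\mathcal E]\le C\sqrt t$. By \eqref{count}, the expected number of services started by time $t$ is at most $Ct$.

If each destination is revealed when the service ends, the expression in \eqref{e1} is a sum of bounded martingale differences, one for each completed service. Doob's inequality gives the required bound for it.

For \eqref{e2}, note that (B) gives $\E[\sigma^2]=2\int_0^\infty\E[(\sigma-u)_+]\,du\le2R\,\E[\sigma]$. Let $\sigma_1,\sigma_2,\dots$ be the durations at station $i$, and let $N(s)$ be the number of services started there by time $s$. Then $|N(s)-D_i(s)|\le c_i$. The integral in \eqref{e2} differs from $\sum_{k\le N(s)}\sigma_k$ by the unfinished work, which is at most $c_i(\sum_{k\le N(t)}\sigma_k^2)^{1/2}$. By Wald's identity this has mean at most $C\sqrt t$. Doob's inequality applied to $\sum_{k\le N(s)}(\sigma_k-\mu_i)$ completes the proof of the claim.

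\medskip
\noindent\textit{Step 2.} Let $L_i(s):=\pi_is-D_i(s)$ and $L_i^*:=\sup_{s\le t}L_i(s)\ge0$. We show that
\begin{equation}\label{lag}
L_i^*\le C\mathcal E+\Big(\sum_jP_{ji}L_j^*-Q_i(0)\Big)_+.
\end{equation}
Fix $s\le t$. If $Q_i\ge c_i$ throughout $[0,s]$, then $L_i(s)\le\mathcal E$ by \eqref{e2}. Otherwise let $s'$ be the supremum of the times $u\le s$ with $Q_i(u)<c_i$. All servers at $i$ are busy on $(s',s]$. For any such $u$, \eqref{e2} therefore gives
$$L_i(s)\le L_i(u)+\pi_i(s'-u)+2\mathcal E.$$
On the other hand, \eqref{e1} and $\pi P=\pi$ give
$$L_i(u)\le\sum_jP_{ji}L_j(u)-Q_i(0)+c_i+\mathcal E.$$
Letting $u$ approach $s'$ proves \eqref{lag}.

\medskip
\noindent\textit{Step 3.} Let $G$ be the Green's function of the routing chain killed at $b$. Its entries are nonnegative, and $\sum_{j\ne b}P_{bj}G(j,i)=\pi_i/\pi_b$ for $i\ne b$. Multiplying the inequalities \eqref{lag} for the stations other than $b$ by $G$ gives
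$$L_i^*\le\frac{\pi_i}{\pi_b}L_b^*+C\mathcal E\qquad\text{for all }i.$$
We insert this into \eqref{lag} for $i=b$ and obtain
$$L_b^*\le C_1\mathcal E+\big(L_b^*+C_1\mathcal E-K\big)_+.$$
If $K>2C_1\mathcal E$, the positive part must vanish, and so $L_i^*\le C\mathcal E$ for every $i$. Since $b$ is a bottleneck, \eqref{e2} also gives $D_b(t)\le\pi_bt+\mathcal E$. Then by \eqref{e1},
$$Q_b(t)\ge K+\sum_jP_{jb}(\pi_jt-C\mathcal E)-\pi_bt-2\mathcal E\ge K-C'\mathcal E.$$
If instead $K\le2C_1\mathcal E$, the same conclusion is trivial once $C'\ge2C_1$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $b\ne b'$ be bottlenecks. The events $\{Q_b>K/2\}$ and $\{Q_{b'}>K/2\}$ are disjoint, so one of them has $\Pi$-probability at most $1/2$, say the first. Start with all customers at $b$. By Lemma \ref{stay} and Markov's inequality, $d(t)\ge\frac12-2C\sqrt t/K$ for $t\ge1$. This exceeds $1/4$ at $t=cK^2$ when $c$ is small and $K$ is large. Since $d$ is nonincreasing, we conclude that $\tmix\ge cK^2$.
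\end{proof}

\end{document}
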